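\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\pair}[2]{\langle #1 \mid #2\rangle}

\begin{document}
\title{Lifting inequalities for fans and lattices}
\author{Claude}
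\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Ehrenborg \cite{E} showed that a linear inequality for the flag numbers of polytopes can be lifted to inequalities in higher dimensions. His proof uses shellings, and he conjectured that the result holds for all Gorenstein* lattices. We prove this conjecture for the one-sided lifts of the toric inequality $g_1\geq 0$, in every degree, and for the one-sided lifts of all inequalities of degree at most $3$. For complete fans we show that the lifts on the right of all toric $g$-numbers are non-negative.

We begin with the definitions. Let $L$ be a finite graded poset with minimum $\zero$, maximum $\one$ and rank function $\rk$. We say that $L$ has \emph{degree} $n$ if $\rk\one=n+1$. Take non-commuting variables $a,b$ and put $e=a-b$. The $ab$-index of $L$ is
\[ \Psi_L=\sum_{\zero=\sigma_0<\sigma_1<\cdots<\sigma_s=\one}
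 e^{r_1-1}\,b\,e^{r_2-1}\,b\cdots b\,e^{r_s-1},\qquad r_i=\rk\sigma_i-\rk\sigma_{i-1}.\]
The poset is \emph{Gorenstein*} if the order complex of every open interval $(\sigma,\pi)$ has the real homology of a sphere of dimension $\rk\pi-\rk\sigma-2$. Then $L$ is Eulerian, and $\Psi_L$ is a polynomial of degree $n$ in $c=a+b$ and $d=ab+ba$, called the $cd$-index \cite{BK,S2}. The face lattices of $n$-polytopes and of complete fans in $\RR^n$ are Gorenstein* lattices of degree $n$. The simplex gives the Boolean algebra $B_{n+1}$.

Let $\pair{\cdot}{\cdot}$ be the inner product in which the $cd$-monomials are orthonormal. A linear inequality for flag numbers in degree $k$ can then be written as $\pair{H}{\Psi}\geq 0$, where $H$ is a $cd$-polynomial of degree $k$.

\begin{conjecture}[Ehrenborg {\cite[Section 6]{E}}]\label{conj}
Suppose that $\pair{H}{\Psi}\geq 0$ for all Gorenstein* lattices of degree $k$. Let $u,v$ be $cd$-monomials, not both equal to $1$, such that $u$ does not end with $c$ and $v$ does not begin with $c$. Then every Gorenstein* lattice $L$ of degree $n=\deg(uHv)$ satisfies
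\[ \pair{uHv}{\Psi_L}\geq\pair{uHv}{\Psi_{B_{n+1}}}.\]
\end{conjecture}

Karu \cite{K2} proved that the coefficients of $\Psi_L$ are non-negative. When $H$ is a monomial, Conjecture~\ref{conj} reduces to Stanley's conjecture that the Boolean algebra minimizes them. This was proved for polytopes by Billera and Ehrenborg \cite{BiE} and for Gorenstein* lattices by Ehrenborg and Karu \cite{EK}. When $H$ has a negative coefficient, the lifted inequality compares different coefficients of the same $cd$-index. For polytopes such comparisons were recently applied to augmented Chow polynomials in \cite{FFP}.

The first example of this kind is
\[ H_k=dc^{k-2}-(k-1)c^k,\qquad k\geq 2.\]
The number $\pair{H_k}{\Psi}$ is the toric $g_1$, the number of atoms minus $k+1$. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $k\geq 2$ and let $v$ be a $cd$-monomial that begins with $d$. Then every Gorenstein* lattice $L$ of degree $n=k+\deg v$ satisfies
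\[ \pair{H_kv}{\Psi_L}\geq\pair{H_kv}{\Psi_{B_{n+1}}}\geq 0.\]
\end{theorem}

Passing to the dual lattice reverses all monomials. It follows that replacing $c^2$ by $d$ at either end of a monomial never decreases its coefficient in $\Psi_L$.

\begin{corollary}\label{cor-low}
Conjecture~\ref{conj} holds whenever $\deg H\leq 3$ and one of $u,v$ is equal to $1$.
\end{corollary}

\begin{example}
Let $f_0$, $f_{n-1}$ and $f_{0,n-1}$ be the numbers of atoms, coatoms and incident atom--coatom pairs of $L$. For $v=d$ and $n\geq4$ the theorem says that
\[ f_{0,n-1}\geq 2f_0+(n-1)f_{n-1}-(n+1).\]

The lattice property is needed. There is a Gorenstein* poset with $cd$-index $c^2(c^2+d)$, the join of a $2$-gon and a triangle in the sense of \cite{S2}. On this poset $H_2d$ takes the value $-1$.
\end{example}

For fans we can treat the higher toric $g$-numbers \cite{S1} as well. Let $G^k_i$ be the $cd$-polynomial such that $\pair{G^k_i}{\Psi}$ is the toric number $g_i$ in degree $k$. Thus $G^k_1=H_k$.

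\begin{theorem}\label{thm-fan}
Let $0\leq i\leq k/2$ and let $v$ be a $cd$-monomial that begins with $d$. If $L$ is the face lattice of a complete fan of dimension $k+\deg v$, then $\pair{G^k_iv}{\Psi_L}\geq 0$.
\end{theorem}

The fan is not assumed to be projective, rational or shellable.

We do not prove Conjecture~\ref{conj} in full. Our method does not reach the two-sided lifts, where both $u$ and $v$ differ from $1$, and it does not apply to an arbitrary $H$ of degree at least $4$.

The proofs replace shellings by Cohen--Macaulay sheaves. Karu's operations on such sheaves remove the letters of $v$ one at a time, until only the first $d$ is left. The sheaf that remains, with its top rank deleted, is a quotient of a sum of constant sheaves on boundaries of cells. We then look for a natural linear map that is surjective for each of these boundaries, and therefore also for the quotient. For fans it is provided by the Hard Lefschetz theorem. For lattices there is no geometric realization, and we construct the map from stress matrices.

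\section{Preliminaries}

We fix a Gorenstein* lattice $L$ of degree $n$. For $m\leq n$, let $L^{\leq m}$ be the set of elements of rank at most $m$. We write $\tau\lessdot\sigma$ if $\sigma$ covers $\tau$, and $\Psi_\sigma$ for $\Psi_{[\zero,\sigma]}$. An element of rank at least $2$ covers at least two elements and is their join. Hence every element is a join of atoms, and an element of rank $r$ lies above at least $r$ atoms.

\subsection{The cd-index of a function}

For $f\colon L^{\leq m}\to\ZZ$ put
\[ \Psi^m(f)=f(\zero)\,e^m+\sum_{0<\rk\sigma\leq m}f(\sigma)\,\Psi_\sigma\,b\,e^{m-\rk\sigma}.\]
Then $\Psi^n(1)=\Psi_L$. Following \cite{K2}, let $C$ be the restriction to $L^{\leq m-1}$, and put
\[ (Ef)(\sigma)=\sum_{\pi\geq\sigma,\ \rk\pi\leq m}(-1)^{m-\rk\pi}f(\pi),\qquad D=C(E-1)C.\]
The operator $E$ is always taken with respect to the domain of the function it acts on. It is an involution because $L$ is Eulerian. The function $Df$ is defined on $L^{\leq m-2}$.

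The next lemma is essentially contained in \cite{K2}. We include a proof to fix the conventions.

\begin{lemma}\label{lem-num}
There are unique $cd$-polynomials $\Phi^m(f)$ and $\Upsilon^m(f)$ such that $\Psi^m(f)=\Phi^m(f)+\Upsilon^m(f)\,b$. Moreover,
\begin{enumerate}
\item $\Upsilon^m(f)=\Psi^{m-1}(C(Ef-f))$ for $m\geq1$.
\item If $H$ has degree $k$ and $w$ is a monomial of degree $m-k$, then
\[\pair{Hw}{\Phi^m(f)}=\pair{H}{\Phi^k(w(C,D)f)}.\]
\item $E(Df)=Df$ and $\Psi^{m-2}(Df)=\Phi^{m-2}(Df)$.
\end{enumerate}
\end{lemma}

{\bf Proof.} We have $e=c-2b$ and $be=d-cb$, so that
\[ (\Phi+\Upsilon b)\,e=(\Phi c+\Upsilon d)-(2\Phi+\Upsilon c)\,b.\]
Since $\Psi^m(f)=\Psi^{m-1}(Cf)\,e+\sum_{\rk\sigma=m}f(\sigma)\Psi_\sigma b$, the decomposition exists by induction, and
\begin{equation}\label{eq-rec}
\Phi^m(f)=\Phi^{m-1}(Cf)\,c+\Upsilon^{m-1}(Cf)\,d.
\end{equation}
If $\Phi+\Upsilon b=0$, then exchanging $a$ and $b$ and subtracting gives $\Upsilon e=0$. This proves uniqueness.

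We claim that $\Psi^m(Ef)$ is obtained from $\Psi^m(f)$ by exchanging $a$ and $b$. By linearity we may take $f$ to be the indicator function of an element $\pi$ of rank $r$. The case $\pi=\zero$ is clear. Otherwise $Ef$ is $(-1)^{m-r}$ times the indicator function of $[\zero,\pi]$, and
\[\Psi^m(Ef)=(-1)^{m-r}(\Psi_\pi e+\Psi_\pi b)\,e^{m-r}=\Psi_\pi\, a\,(-e)^{m-r},\]
as claimed.

It follows that $\Psi^m(Ef-f)=\Upsilon^m(f)\,e$. The function $Ef-f$ vanishes in rank $m$, and this gives (1). In particular $\Psi^{m-2}(Df)=\Upsilon^{m-1}(Cf)$ is a $cd$-polynomial, hence equal to $\Phi^{m-2}(Df)$. Now (2) follows from (\ref{eq-rec}). Finally, $(E-1)Cf$ changes sign under $E$ and vanishes in rank $m-1$. Its restriction $Df$ is therefore fixed by $E$. \qed

\subsection{Sheaves}

We use the following facts from \cite{K2,EK}. There are signs $[\sigma:\tau]=\pm1$ for $\tau\lessdot\sigma$ that define cellular chain complexes on the intervals of $L$. For $\sigma<\pi$ the complex of $[\sigma,\pi]$ is acyclic. Equivalently, the complex of $[\sigma,\pi)$ has homology only in rank $\rk\pi-1$, where it is spanned by the cycle $([\pi:\tau])_\tau$.

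A sheaf $F$ on $L^{\leq m}$ consists of finite dimensional real vector spaces $F_\sigma$ and compatible maps $\res^\sigma_\tau\colon F_\sigma\to F_\tau$ for $\tau\leq\sigma$. For each $\sigma$ it gives a complex
\[ C_\bullet(F,\sigma)=\bigoplus_{\pi\geq\sigma}F_\pi,\]
graded by rank, whose differential $\partial$ has components $[\pi:\tau]\res^\pi_\tau$. Let $Z(F,\sigma)$ be the space of cycles in rank $m$.

\begin{definition}
The sheaf $F$ is \emph{Cohen--Macaulay of rank $m$} if all the complexes $C_\bullet(F,\sigma)$ are exact in ranks less than $m$.
\end{definition}

For such a sheaf $\dim Z(F,\sigma)=(E\dim F)(\sigma)$, and every stalk is spanned by the images of the stalks of rank $m$. The restriction $CF$ to $L^{\leq m-1}$ is Cohen--Macaulay of rank $m-1$. The constant sheaf on $L^{\leq n}$ is Cohen--Macaulay of rank $n$.

\begin{theorem}[Karu \cite{K2}, see also \cite{EK}]\label{thm-karu}
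If $F$ is Cohen--Macaulay of rank $m\geq2$, then $D(\dim F)$ is the dimension function of a Cohen--Macaulay sheaf of rank $m-2$.
\end{theorem}

We write $\Phi_F=\Phi^m(\dim F)$. By Lemma~\ref{lem-num} and the theorem, $\Phi_F$ has non-negative coefficients. The coefficient of $c^m$ is $\dim F_{\zero}$. The same two results give the following reduction.

\begin{lemma}\label{lem-reduce}
Let $H$ have degree $k$. Suppose that $\pair{Hd}{\Phi_F}\geq 0$ for all Cohen--Macaulay sheaves $F$ of rank $k+2$ on $L$. Then $\pair{Hdw}{\Phi_F}\geq0$ for all monomials $w$ and all Cohen--Macaulay sheaves $F$ of rank $k+2+\deg w$ on $L$. \qed
\end{lemma}

Let $\RR_{\partial\pi}$ be the constant sheaf on $[\zero,\pi)$, extended by zero.

\begin{lemma}\label{lem-cover}
Let $F$ be Cohen--Macaulay of rank $m+1$. The restriction maps of $F$ define an exact sequence
\[ 0\to N\to P\to CF\to 0,\qquad P=\bigoplus_{\rk\pi=m+1}F_\pi\otimes\RR_{\partial\pi},\]
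in which all three sheaves are Cohen--Macaulay of rank $m$.
\end{lemma}

{\bf Proof.} The map $P\to CF$ is surjective because the top stalks of $F$ generate. Both $P$ and $CF$ are Cohen--Macaulay. We have $Z(P,\sigma)=C_{m+1}(F,\sigma)$, and the map from this space to $Z(CF,\sigma)$ is the differential of $C_\bullet(F,\sigma)$. It is surjective since that complex is exact in rank $m$. The long exact homology sequence now shows that $N$ is Cohen--Macaulay. \qed

\section{Complete fans}

Here we prove Theorem~\ref{thm-fan}. The next section does not depend on this one, but it follows the same plan. The idea of passing a Lefschetz property from boundaries of polytopes to a larger complex was used by Swartz \cite{Sw} for convex ear decompositions, and by Murai and Yanagawa \cite{MY} for barycentric subdivisions.

Let $L$ be the face lattice of a complete fan in $\RR^n$. The toric polynomials $g_\sigma(t)$ of its cones satisfy
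\[\sum_{\tau\leq\sigma}g_\tau(t)(t-1)^{\rk\sigma-\rk\tau}=t^{\rk\sigma}g_\sigma(1/t).\]
For $f\colon L^{\leq m}\to\ZZ$ put
\[ h^m(f)=\sum_\sigma f(\sigma)\,g_\sigma(t)\,(t-1)^{m-\rk\sigma}.\]
The identity above says that $h^m(Ef)(t)=t^m\,h^m(f)(1/t)$.

The polynomial $g_\sigma$ depends linearly on $\Psi_\sigma$ \cite{BaE}. Hence $h^k(f)$ is obtained from $\Psi^k(f)$ by a linear map that depends only on $k$. This map takes the $cd$-index of a $k$-polytope to its toric $h$-polynomial, and these $cd$-indices span all $cd$-polynomials of degree $k$ \cite{BK}.

Now let $F$ be Cohen--Macaulay of rank $m+1$, where $m=k+1$, and write $h^m(\dim CF)=\sum_j h_jt^j$. Then
\[ (1-t)\,h^k(D\dim F)=\sum_j(h_j-h_{m-j})\,t^j.\]
By parts (2) and (3) of Lemma~\ref{lem-num} we get
\begin{equation}\label{eq-top}
\pair{G^k_id}{\Phi_F}=h_i-h_{m-i}.
\end{equation}

Let $A$ be the ring of polynomial functions on $\RR^n$, with linear forms in degree $1$, and let $\cL$ be the intersection cohomology sheaf of the fan \cite{BBFK,BL}. We need three of its properties.
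\begin{enumerate}
\item The stalk $\cL_\sigma$ is a free module over the polynomial functions on the span of $\sigma$, with Hilbert series $g_\sigma(t)/(1-t)^{\rk\sigma}$ \cite{BBFK,BL,K1}.
\item The sheaf $\cL$ is flabby. As a sheaf of graded vector spaces it is therefore a direct sum of constant sheaves on sets of the form $\{\pi:\pi\geq\sigma\}$.
\item Let $\pi$ have rank $m+1$. Let $\theta_1,\ldots,\theta_m$ be linear forms that cut out a line through the interior of $\pi$ in its span, and let $\ell$ be a linear form that does not vanish on this line. Then $\ell^{m-2i}$ maps the degree $i$ part of $\cL(\partial\pi)/(\theta_1,\ldots,\theta_m)$ isomorphically onto the degree $m-i$ part, for $i\leq m/2$. This is the Hard Lefschetz theorem \cite{K1}.
\end{enumerate}

{\bf Proof of Theorem~\ref{thm-fan}.} Let $Q$ be any Cohen--Macaulay sheaf of rank $m$ and put $M(Q)=Z(Q\otimes\cL,\zero)$. By property (2) the sequence
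\[ 0\to M(Q)\to C_m(Q\otimes\cL,\zero)\to\cdots\to C_0(Q\otimes\cL,\zero)\to0\]
is exact. In particular $M$ takes short exact sequences of such sheaves to exact sequences.

By property (1) the term of rank $j$ has depth at least $j$, so $M(Q)$ has depth at least $m$. This module is supported on the spans of the $m$-dimensional cones. General linear forms $\theta_1,\ldots,\theta_m$ are thus a regular sequence on it, and the quotient $\overline M(Q)$ has Hilbert series $h^m(\dim Q)$.

We have $M(\RR_{\partial\pi})=\cL(\partial\pi)$. The conclusion of property (3) is a Zariski open condition on $(\theta,\ell)$, among those $\theta$ that are a system of parameters. A general choice therefore satisfies it for all $\pi$ at once. In the notation of Lemma~\ref{lem-cover}, the map $\ell^{m-2i}$ is then surjective from degree $i$ to degree $m-i$ on $\overline M(P)$. The same is true on its quotient $\overline M(CF)$, so the right hand side of (\ref{eq-top}) is non-negative. It remains to apply Lemma~\ref{lem-reduce} to the constant sheaf. \qed

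\section{Gorenstein* lattices}

We return to an arbitrary Gorenstein* lattice $L$. The letters $x,y$ denote atoms. Fix $m\geq3$. Let $\KK$ be the field of real rational functions in variables $p_{x,j}$, where $x$ is an atom and $1\leq j\leq m$. Put $V=\KK^m$ and $p_x=(p_{x,1},\ldots,p_{x,m})\in V$. Any $m$ of the vectors $p_x$ form a basis of $V$.

\subsection{Stresses}

\begin{definition}
Let $\pi$ have rank $m+1$. A \emph{stress} on $\pi$ is a symmetric matrix $\Omega$ over $\KK$, indexed by the atoms below $\pi$, such that
\begin{enumerate}
\item $\Omega(x,y)=0$ whenever $x\vee y=\pi$;
\item $\sum_y\Omega(x,y)\,p_y=0$ for all $x$.
\end{enumerate}
\end{definition}

We call a vector $\xi=(\xi_x)$ \emph{linear} on a set of atoms if $\xi_x=\theta(p_x)$ on this set for some $\theta\in V^*$. The vectors that are linear on all atoms below $\pi$ lie in the kernel of every stress on $\pi$.

Matrices of this kind are the stress matrices of rigidity theory, and the ones with smallest possible kernel certify global rigidity \cite{C,GHT}. We give a direct proof of the statement that we need.

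\begin{lemma}\label{lem-stress}
There is a stress on $\pi$ whose kernel consists only of linear vectors.
\end{lemma}

{\bf Proof.} Take a stress $\Omega$ of maximal rank and let $\xi\neq0$ lie in its kernel. Then
\begin{equation}\label{eq-iso}
\xi^T\Omega'\xi=0\quad\text{for every stress $\Omega'$.}
\end{equation}
Indeed, let $W$ be a complement of $\Ker\Omega$. The determinant of the form $\Omega+t\Omega'$ on $W\oplus\KK\xi$ is $t\det(\Omega|_W)\,\xi^T\Omega'\xi+O(t^2)$, and by maximality it vanishes for all $t\in\KK$. We must show that $\xi$ is linear.

Let $\sigma\lessdot\pi$ and let $\lambda$ be a linear relation among the $p_x$ with $x\leq\sigma$. Then $\lambda\lambda^T$ is a stress, and (\ref{eq-iso}) gives $\lambda^T\xi=0$. Hence there is a unique $\theta_\sigma\in V^*$ with $\xi_x=\theta_\sigma(p_x)$ for all $x\leq\sigma$.

Next let $\rho<\pi$ have rank $m-2$. The interval $[\rho,\pi]$ is the face lattice of a polygon. Let $\tau_1,\ldots,\tau_s$ be its vertices in cyclic order, so that its edges are $\sigma_i=\tau_i\vee\tau_{i+1}$, with indices taken modulo $s$. Choose distinct atoms $x_1,\ldots,x_{m-2}\leq\rho$, and atoms $y_i\leq\tau_i$ with $y_i\not\leq\rho$. The $y_i$ are distinct because $\rho\vee y_i=\tau_i$. Put
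\[ \delta_{i,j}=\det(p_{x_1},\ldots,p_{x_{m-2}},p_{y_i},p_{y_j}).\]
For $2\leq i\leq s-1$, let $\lambda_i$ be the linear relation on $x_1,\ldots,x_{m-2},y_1,y_i,y_{i+1}$ whose last three coefficients are $\delta_{i,i+1}$, $-\delta_{1,i+1}$ and $\delta_{1,i}$. Consider
\[ \Omega'=\sum_{i=2}^{s-1}\frac{\lambda_i\lambda_i^T}{\delta_{1,i}\,\delta_{i,i+1}\,\delta_{1,i+1}}.\]
For $3\leq i\leq s-1$ the entry $\Omega'(y_1,y_i)$ is $1/\delta_{1,i}-1/\delta_{1,i}=0$. Every other pair of atoms that occurs in one of the summands lies below some $\sigma_j$. Thus $\Omega'$ is a stress, and
\[ \sum_{i=2}^{s-1}\frac{(\lambda_i^T\xi)^2}{\delta_{1,i}\,\delta_{i,i+1}\,\delta_{1,i+1}}=0\quad\text{in $\KK$.}\]

There is a non-empty open set of real values of the variables on which $\delta_{i,j}>0$ for all $i<j$. To see this, take the $p_{x_j}$ to be the first $m-2$ coordinate vectors and $p_{y_i}=(0,\ldots,0,1,i)$. On this open set all denominators are positive. The rational functions $\lambda_i^T\xi$ therefore vanish there, wherever they are defined, and so they are zero.

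The relations $\lambda_i$ are independent, so they span all relations among the $m-2+s$ chosen vectors. Hence $\xi$ is linear on the chosen atoms. Each $\sigma_i$ lies above $m$ of these atoms, and we conclude that $\theta_{\sigma_1}=\cdots=\theta_{\sigma_s}$.

Finally, any two elements covered by $\pi$ are joined by a sequence of such elements in which neighbors cover a common element. This holds because the top homology of $[\zero,\pi)$ is one-dimensional. So all the $\theta_\sigma$ are equal. \qed

\medskip

The stresses on different cells have to be chosen compatibly. The next definition says what this means.

\begin{definition}
A \emph{stress system} on $L$ consists of
\begin{enumerate}
\item for each $\sigma$ of rank $m$, a symmetric matrix $S_\sigma$ over $\KK$, indexed by atoms, with $S_\sigma(x,y)=0$ unless $x,y\leq\sigma$;
\item for each $\tau$ of rank $m-1$, vectors $q_\tau(x)\in V$, with $q_\tau(x)=0$ unless $x\leq\tau$.
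\end{enumerate}
These data must satisfy, for all $\sigma$ and $x$,
\begin{equation}\label{eq-sys}
\sum_yS_\sigma(x,y)\,p_y=\sum_{\tau\lessdot\sigma}[\sigma:\tau]\,q_\tau(x).
\end{equation}
\end{definition}

Since $\partial^2=0$, a stress system gives a stress $\Omega_\pi=\sum_{\sigma\lessdot\pi}[\pi:\sigma]S_\sigma$ on every $\pi$ of rank $m+1$.

\begin{lemma}\label{lem-system}
There is a stress system such that, for every $\pi$ of rank $m+1$, the kernel of $\Omega_\pi$ consists only of linear vectors.
\end{lemma}

{\bf Proof.} Stress systems form a vector space over $\KK$, and the condition on one $\pi$ is Zariski open. By Lemma~\ref{lem-stress} it suffices to fix $\pi$ and a stress $\Omega$ on it, and to find a system with $\Omega_\pi=\Omega$.

By the first condition on a stress, we can choose matrices $S_\sigma$ for $\sigma\lessdot\pi$ with $\sum[\pi:\sigma]S_\sigma=\Omega$. For an atom $x<\pi$, regard $\sigma\mapsto\sum_yS_\sigma(x,y)p_y$ as a top cochain on $[x,\pi)$. By the second condition it vanishes on the top cycle, so it is a coboundary. This gives vectors $q_\tau(x)$ for $\tau<\pi$ such that (\ref{eq-sys}) holds for all $\sigma\lessdot\pi$.

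We now extend these data to the rest of $L$. For $\tau<\pi$ of rank $m-1$ put
\begin{equation}\label{eq-omega}
\omega_\tau=\sum_xp_x\wedge q_\tau(x)\in\Lambda^2V.
\end{equation}
The symmetry of $S_\sigma$ and (\ref{eq-sys}) show that $\omega$ is a cocycle on $[\zero,\pi)$. There is no cohomology in rank $m-1$, so $\omega$ is the coboundary of a cochain $\eta$ in rank $m-2$. Extend $\eta$ by zero to $L$ and let $\omega$ denote its coboundary on all of $L$.

If $\tau\not<\pi$ has rank $m-1$, the vectors $p_x$ with $x\leq\tau$ span a subspace $U\subset V$ of codimension at most one. Then $U\wedge V=\Lambda^2V$, and we can choose $q_\tau$ so that (\ref{eq-omega}) holds.

Finally let $\sigma\not<\pi$ have rank $m$. Let $X$ and $Y$ be the matrices whose rows, indexed by the atoms $x\leq\sigma$, are $p_x$ and the right hand side of (\ref{eq-sys}), respectively. The matrix $X^TY$ is symmetric because $\omega$ is a cocycle. The matrix $X$ has rank $m$, so it has a left inverse $R$. Then
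\[ S_\sigma=YR+R^TY^T-R^TX^TYR\]
is symmetric and satisfies $S_\sigma X=Y$, which is (\ref{eq-sys}). \qed

\subsection{Non-negativity of the lifts}

\begin{proposition}\label{prop-sheaf}
Let $k\geq2$ and let $w$ be a monomial. If $F$ is a Cohen--Macaulay sheaf of rank $k+2+\deg w$ on $L$, then $\pair{H_kdw}{\Phi_F}\geq0$.
\end{proposition}

{\bf Proof.} By Lemma~\ref{lem-reduce} we may assume that $w=1$. Put $m=k+1$ and $f=D(\dim F)$. Lemma~\ref{lem-num} gives $\pair{c^kd}{\Phi_F}=f(\zero)$ and $\pair{dc^{k-2}d}{\Phi_F}=\sum_xf(x)-2f(\zero)$. Since $f(\sigma)=\dim Z(CF,\sigma)-\dim F_\sigma$, we have to prove that
\begin{equation}\label{eq-goal}
\sum_x\dim Z(CF,x)-m\dim Z(CF,\zero)\ \geq\ \sum_x\dim F_x-m\dim F_{\zero}.
\end{equation}

Extend scalars to $\KK$ and fix a stress system as in Lemma~\ref{lem-system}. For a Cohen--Macaulay sheaf $Q$ of rank $m$ we define maps
\[ V^*\otimes Z(Q,\zero)\stackrel{\beta}{\longrightarrow}\bigoplus_xZ(Q,x)\stackrel{T}{\longrightarrow}\bigoplus_yQ_y\stackrel{\alpha}{\longrightarrow}V\otimes Q_{\zero}.\]
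With $\sigma$ running over the elements of rank $m$, they are given by
\begin{align*}
\beta(\theta\otimes z)_{x,\sigma}&=\theta(p_x)\,z_\sigma\qquad(x\leq\sigma),\\
(Tz)_y&=\sum_x\sum_{\sigma\geq x\vee y}S_\sigma(x,y)\,\res^\sigma_y z_{x,\sigma},\\
\alpha(s)&=\sum_yp_y\otimes\res^y_{\zero}s_y.
\end{align*}
All three maps are natural in $Q$.

For each $\sigma$ of rank $m$ the vectors $p_x$ with $x\leq\sigma$ span $V$. This shows that $\beta$ is injective. It also shows that $\alpha$ is surjective, because $Q_{\zero}$ is spanned by the images of the $Q_\sigma$. Equation (\ref{eq-sys}) gives
\begin{align*}
\alpha(Tz)&=\sum_x\sum_{\tau\geq x}q_\tau(x)\otimes\res^\tau_{\zero}(\partial z_x)_\tau=0,\\
(T\beta(\theta\otimes z))_y&=\sum_{\tau\geq y}\theta(q_\tau(y))\,\res^\tau_y(\partial z)_\tau=0,
\end{align*}
where $\tau$ has rank $m-1$. In the second line we used the symmetry of $S_\sigma$. Thus $T$ induces a map from the cokernel of $\beta$ to the kernel of $\alpha$. For $Q=CF$ the dimensions of these two spaces are the two sides of (\ref{eq-goal}). It remains to prove that $\Img T=\Ker\alpha$ for $Q=CF$.

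First let $Q$ be the constant sheaf on $[\zero,\pi)$, where $\rk\pi=m+1$. For $x<\pi$ the space $Z(Q,x)$ is spanned by $([\pi:\sigma])_\sigma$, and in these bases $T$ is the matrix $\Omega_\pi$. Its kernel has dimension $m$, so $\Img T=\Ker\alpha$. The same then holds for the sheaf $P$ of Lemma~\ref{lem-cover}.

The sheaf $N$ in that lemma is Cohen--Macaulay, so $\alpha$ is surjective for $N$. By the snake lemma, the kernel of $\alpha$ for $P$ maps onto the kernel of $\alpha$ for $CF$. The naturality of $T$ now gives $\Img T=\Ker\alpha$ for $CF$. \qed

\begin{remark}
For a constant sheaf, the non-negativity of the left hand side of (\ref{eq-goal}) is an inequality of the type proved by Athanasiadis \cite{A}. In the simplicial case the two sides of (\ref{eq-goal}) are the numbers $h_1$ and $h_{m-1}$ of the previous section, and $T$ plays the role of $\ell^{m-2}$.
\end{remark}

\subsection{Comparison with the Boolean algebra}

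To obtain the sharp bound we compare $L$ with the pyramid over a vertex figure, as in \cite{BiE,EK}. Fix an atom $\nu$ and let $\Pi=[\nu,\one]\times B_1$, where $B_1=\{0<1\}$. This is again a Gorenstein* lattice of degree $n$, with $\rk(\tau,\epsilon)=\rk\tau-1+\epsilon$. Define an order preserving map $\phi\colon L\to\Pi$ by
\[ \phi(\sigma)=\begin{cases}(\sigma,1)&\text{if $\sigma\geq\nu$,}\\(\sigma\vee\nu,0)&\text{otherwise.}\end{cases}\]
For $\gamma\in\Pi$, $\gamma\neq\one$, let $J_\gamma$ be the constant sheaf $\RR$ on the fiber $\phi^{-1}(\gamma)$, extended by zero.

The formula below is a case of the decomposition theorem of Ehrenborg and Karu \cite{EK}. We give the proof because we need its local terms as sheaves on $L$.

\begin{lemma}\label{lem-dec}
The sheaf $J_\gamma$ is Cohen--Macaulay of rank $\rk\gamma$, and
\[ \Psi_L=\sum_{\gamma\in\Pi,\ \gamma\neq\one}\Phi_{J_\gamma}\,\Psi_{[\gamma,\one]}.\]
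\end{lemma}

{\bf Proof.} The fiber over $\gamma$ lies in $L^{\leq\rk\gamma}$, and $C_\bullet(J_\gamma,\sigma)=0$ unless $\phi(\sigma)\leq\gamma$. We claim that for $\phi(\sigma)\leq\gamma$ this complex has one-dimensional homology, in rank $\rk\gamma$. This is clear if $\gamma=(\tau,1)$, since then the fiber is $\{\tau\}$.

Let $\gamma=(\tau,0)$, so that $\sigma\leq\tau$ and $\sigma\not\geq\nu$. For $\tau'\geq\sigma\vee\nu$ let $A_{\tau'}$ be the cellular complex on $\{\pi\geq\sigma:\pi\vee\nu=\tau'\}$. The complex of $[\sigma,\tau]$ is acyclic, and it has a filtration whose quotients are the $A_{\tau'}$ with $\tau'\leq\tau$. By induction on $\tau$, the complex $A_\tau$ is acyclic. Removing its top element $\tau$ leaves $C_\bullet(J_\gamma,\sigma)$, and the claim follows.

The claim shows that $E\dim J_\gamma=\sum_{\gamma'\leq\gamma}\dim J_{\gamma'}$. Put $X_\gamma=\Psi^{\rk\gamma}(\dim J_\gamma)$. Then Lemma~\ref{lem-num}(1) gives
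\[ X_\gamma=\Phi_{J_\gamma}+\sum_{\gamma'<\gamma}X_{\gamma'}\,e^{\rk\gamma-\rk\gamma'-1}\,b.\]
The fibers partition $L^{\leq n}$, so $\Psi_L=\sum_{\gamma\neq\one} X_\gamma e^{n-\rk\gamma}$. Substitute the recursion into this sum repeatedly. The factor to the right of $\Phi_{J_\gamma}$ is then the sum over chains that defines $\Psi_{[\gamma,\one]}$. \qed

\medskip

{\bf Proof of Theorem~\ref{thm-main}.} The fiber over the minimum of $\Pi$ is $\{\zero\}$, and it contributes $\Psi_\Pi$ to the sum in Lemma~\ref{lem-dec}. Let $\gamma$ be any other element, and put $\Theta=\Phi_{J_\gamma}\Psi_{[\gamma,\one]}$. We claim that $\pair{H_kv}{\Theta}\geq0$.

Both factors of $\Theta$ have non-negative coefficients, so the claim is clear if $c^kv$ does not occur in $\Theta$. Otherwise $c^kv=w_1w_2$, where $w_1$ occurs in $\Phi_{J_\gamma}$. The stalk of $J_\gamma$ at $\zero$ vanishes, so $w_1$ is not a power of $c$. Hence $w_1=c^kdw$ for some monomial $w$, and
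\[ \pair{H_kv}{\Theta}=\pair{H_kdw}{\Phi_{J_\gamma}}\,\pair{w_2}{\Psi_{[\gamma,\one]}}\geq0\]
by Proposition~\ref{prop-sheaf}. We conclude that $\pair{H_kv}{\Psi_L}\geq\pair{H_kv}{\Psi_\Pi}$.

Now choose a maximal chain $\zero=\sigma_0\lessdot\cdots\lessdot\sigma_{n+1}=\one$ and put $L_r=[\sigma_r,\one]\times B_r$. The construction above, applied to $L_r$ and its atom $(\sigma_{r+1},\zero)$, produces $L_{r+1}$. Since $L_0=L$ and $L_{n+1}=B_{n+1}$, this proves the first inequality. The second is Proposition~\ref{prop-sheaf} for the constant sheaf on $B_{n+1}$. \qed

\medskip

{\bf Proof of Corollary~\ref{cor-low}.} By passing to the dual lattice we may assume that $u=1$. Then $v$ begins with $d$. If $H$ is a power of $c$, the inequality is the theorem of \cite{EK}. This covers the degrees $0$ and $1$. In degree $2$, an inequality that holds for all polygons is a non-negative combination of $c^2$ and $H_2$, and Theorem~\ref{thm-main} applies.

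In degree $3$, test $H$ on the tetrahedron, on stacked polytopes and on their duals. This shows that $H$ is a non-negative combination of
\[ c^3,\qquad H'=2cd-dc-2c^3,\qquad H''=2dc-cd-2c^3.\]
The last two are convolutions in the sense of Kalai \cite{Ka}, and we check directly that their lifts are sums over intervals.

Let $f=v(C,D)(1)$. This is a non-negative function on $L^{\leq3}$, and $Ef=f$. Let $s_j$ be the sum of its values in rank $j$. By Lemma~\ref{lem-num}, the coefficients of $c^3v$, $dcv$ and $cdv$ in $\Psi_L$ are $s_0$, $s_1-2s_0$ and $s_2-s_1$. The operators $C$ and $D$ commute with restriction to an upper interval. Therefore
\[ \pair{H'v}{\Psi_L}=2s_2-3s_1=\sum_x\Big(\sum_{\tau\gtrdot x}f(\tau)-3f(x)\Big)=\sum_x\pair{H_2v}{\Psi_{[x,\one]}}.\]
There are at least $n+1$ atoms. By Theorem~\ref{thm-main} each term is at least $\pair{H_2v}{\Psi_{B_n}}\geq0$, so the sum is smallest for $B_{n+1}$.

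For $\sigma$ of rank $3$ let $N_\sigma\geq3$ be the number of elements covered by $\sigma$. The equation $Ef=f$ in ranks $2$ and $0$ gives $\sum_\sigma N_\sigma f(\sigma)=2s_2$ and $s_3=s_2-s_1+2s_0$. Hence
\[ \pair{H''v}{\Psi_L}=3s_1-s_2-6s_0=\sum_{\rk\sigma=3}(N_\sigma-3)f(\sigma).\]
This is non-negative, and it is zero for the Boolean algebra. \qed

\end{document}
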